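# Hidden Clique Searches can Stop Sooner

Claude

*Autonomous unpublished manuscript*

## Abstract

A clique of $K$ sites is hidden in an Erdős–Rényi graph $G(N,1/2)$. Marino and Kirkpatrick observed at $N=10^4$ that restarted greedy searches, stopped at the first evidence of this clique, outperform message passing. We determine exactly how far such searches reach. Restarted from every clique of $i$ sites, they have a sharp threshold at $K=c_i\sqrt{N\ln N}$, with $c_1=0.1258\ldots$ and $c_2=0.0529\ldots$. Their advantage over message passing is therefore a finite-size effect.

A different stopping test gives an advantage that survives as $N\to\infty$. For $K=N^\beta$, the best earlier approach guesses hidden sites until the rest become visible, at cost $N^{(1/2-\beta+o(1))\log_2N}$. We lower this exponent for every $0<\beta<1/2$, by counting smaller cliques in the frontiers of many guesses at once.

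## Introduction

Random combinatorial problems often have two phase boundaries, one where solutions cease to exist and one where algorithms cease to find them. When the natural scale of a problem is $\log N$, experiments approach these boundaries very slowly. A proof is then needed to tell a lasting advantage from a temporary one.

Maximum Clique in $G(N,1/2)$ is such a problem. Write $L=\log_2N$. The largest clique lies within a constant of

$$R(N)=2L-2\log_2L+2\log_2e$$

[1], while naive greedy search stops near $L$ [2]. Karp asked whether $(1+\epsilon)L$ can be reached in polynomial time [3]. Polynomial time suffices for $L+c\sqrt L$, with any constant $c$ [4], and time $N^{(\epsilon^2/2+o(1))L}$ suffices for $(1+\epsilon)L$ [5]. Jerrum [6] and Kučera [7] introduced the variant in which a larger clique is hidden in the graph. Finding one of size $N^\beta$ with $\beta<1/2$ in polynomial time remains an open challenge.

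Marino and Kirkpatrick [8] tested the greedy algorithms $SM^i$ of Brockington and Culberson [9] on both problems. For hidden cliques they stopped the search once a clique of $R(N)+2$ sites appeared. At $N=10^4$, $SM^1$ then found hidden cliques down to $0.4\sqrt N$, and $SM^2$ sometimes reached $0.3\sqrt N$. Approximate message passing (AMP) has its threshold at $\sqrt{N/e}\approx0.61\sqrt N$ [10]. These experiments raise two questions. Does the advantage persist at large $N$? Can some search that stops early provably beat the best known algorithms?

Section 1 shows how to control the dependence that the greedy rule creates. Section 2 answers the first question with a sharp threshold for every $SM^i$ (Theorem 1), and the second with a faster algorithm for every hidden size $N^\beta$, $0<\beta<1/2$ (Theorem 2). Section 3 states what remains open. Throughout, "whp" means with probability tending to 1 as $N\to\infty$.

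## 1 Greedy Algorithms

The *frontier* $\Gamma(B)$ of a set $B$ consists of the sites outside $B$ that are linked to all of $B$. A *run* starts from a clique $B$. It repeatedly *picks* the site of $\Gamma(B)$ with the most neighbors in $\Gamma(B)$ and adds it to $B$, until the frontier is empty. The algorithm $SM^i$ makes one run from every clique of $i$ sites. Ties are broken by random priority lists, which we draw in advance and hold fixed.

We allow from the outset a hidden clique $H$ of $K=o(N)$ sites. All pairs inside $H$ are linked, and every other pair is linked independently with probability $1/2$. The sites outside $H$ are *ordinary* and form the set $O$. Put $A_{uv}=1$ for a link, $A_{uv}=-1$ for a missing link, and $A_{uu}=0$.

We use three standard estimates. For independent fair signs $\xi_u$, Hoeffding's inequality states that

$$\Pr\Big(\sum\lambda_u\xi_u\ge y\Big)\le \exp\Big(-\frac{y^2}{2\sum\lambda_u^2}\Big),\qquad y\ge0. \tag{1}$$

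For fixed $0<y<y'$, Stirling's formula gives

$$\Pr\Big(y\sqrt{M\ln M}\le \xi_1+\dots+\xi_M\le y'\sqrt{M\ln M}\Big)=M^{-y^2/2+o(1)}. \tag{2}$$

By Bernstein's inequality, a binomial variable of mean $\mu$ deviates by more than $\mu/L+L^4$ with probability at most $2e^{-L^3/3}$. There are only $e^{O(L^2)}$ sets of at most $2L$ sites. So whp every such set $B$ is *regular*, meaning that

$$|\Gamma(B)\cap O|=(1+o(1))N2^{-|B|}\pm L^4,\qquad |\Gamma(B)\cap H|\le(1+o(1))K2^{-w}+L^4, \tag{3}$$

where $w=|B\cap O|$. Regularity depends only on the pairs that touch $B$.

A run inspects its whole frontier, so the links inside later frontiers are not fresh. The resulting bias, however, has a definite sign.

**Lemma 1.** *Fix a start, and let $B$ be the clique after some number of picks. Condition on these picks and on all pairs touching $B$. Then an increasing event in the remaining random pairs has at most the probability it would have if they were independent fair coins.*

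*Proof.* The pairs touching $B$ determine every frontier so far, and the degree of each picked site within its frontier. The only further information is that no rival beat a picked site. Deleting one of the remaining links can only lower the degrees of rivals, so this event is decreasing. By Harris's inequality [11], a decreasing and an increasing event are negatively correlated. ∎

This already limits the softness of the edge at $L$.

**Proposition 1.** *For fixed $i$ and no hidden clique, whp $SM^i$ finds at most $L+\sqrt{2iL}+O(\log L)$ sites.*

*Proof.* A regular set of $\lceil L\rceil$ sites has a frontier of at most $2L^4$ sites. By Lemma 1, the frontier of a run at that stage contains a $z$-clique with probability at most $(2L^4)^z2^{-\binom z2}$. For $z=\lceil\sqrt{2iL}+10\log_2L\rceil$ this is $o(N^{-i})$. There are at most $N^i$ runs. ∎

## 2 Hidden Clique

Kučera [7] showed that degrees reveal $H$ when $K\ge C\sqrt{N\ln N}$ for large $C$. Spectral methods [12] and combinatorial methods [13] reach $C\sqrt N$, and AMP reaches $(1+\epsilon)\sqrt{N/e}$ [10]. We know of no earlier rigorous threshold for $SM^i$.

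For smaller cliques, Alon, Krivelevich and Sudakov [12] guess a set of hidden *seeds* and work in its frontier. Each correct seed doubles $K^2/N$. Kunisky and Mao [14] combine seeds with signed subgraph counts and rectangular matrix multiplication. For $K=\lambda\sqrt N$ with small fixed $\lambda$, they obtain running time exponent $\log_2(1/\lambda)+0.978$. This improves the additive constant and keeps the leading term.

For $K=N^\beta$, about $(1-2\beta)L$ seeds are needed. A random site is hidden with probability $N^{\beta-1}$, and only guesses that form a clique need be kept. The cost is $2^{(c+o(1))L^2}$, where

$$c=(1-2\beta)(1-\beta)-\tfrac12(1-2\beta)^2=\tfrac12-\beta. \tag{4}$$

Putting $\lambda=N^{\beta-1/2}$ formally in the bound of [14] gives the same value. We know of no earlier algorithm with a smaller exponent.

### 2.1 The threshold of greedy search with early stopping

For $z>0$ and integer $d$, define

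$$\varphi(z)=\max(\sqrt2-z,\,1)^2-1,\qquad \Phi_d(x)=\sum_{r\ge d}\varphi(2^{r/2}x).$$

The function $\Phi_i$ is continuous, tends to infinity as $x\to0$, and decreases strictly until it vanishes. Let $c_i$ be the unique solution of $\Phi_i(c_i)=i$.

**Theorem 1.** *Fix $i\ge1$ and $x>0$.*

*(a) If $x<c_i$ and $K\le x\sqrt{N\ln N}$, then whp no run of $SM^i$ reaches $R(N)+2$ sites.*

*(b) If $x>c_i$ and $K=\lceil x\sqrt{N\ln N}\rceil$, then whp some run of $SM^i$ ends on exactly $H$.*

For $i=1$ three terms of the sum are nonzero, and $c_1=0.1258\ldots$ is the smaller root of $14x^2-(12+4\sqrt2)x+2=0$. For $i=2$ four terms are nonzero, and $c_2=0.0529\ldots$. By (a), every fixed $SM^i$ with early stopping eventually fails at $K=\alpha\sqrt N$, however large the constant $\alpha$.

The formula has a simple meaning. There are about $N^{i/2}$ starts inside $H$. A run holding $r$ hidden sites picks another with probability about $N^{-\varphi(2^{r/2}x)/2}$. The threshold is where the starts just pay for these rare picks.

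#### Proof of (a)

Let $T=\lfloor3L/4\rfloor$, and let $n$ be a constant chosen in Step 3. We consider regular sets $B$ of at most $T$ sites, of which $h\le n$ are hidden and $w$ are ordinary. Call $d=h-w$ the *level* of $B$. Put $M=|\Gamma(B)|$ and $k=|\Gamma(B)\cap H|$. By (3),

$$M=(1+o(1))N2^{-h-w}\ge \tfrac12N^{1/4},\qquad \frac{k}{\sqrt M}\le(1+o(1))\,x2^{d/2}\sqrt{\ln N}+o(1). \tag{5}$$

*Step 1: every pick has high degree.* Call a site of $\Gamma(B)$ *high* if it has at least

$$\tfrac12M+\tfrac12(\sqrt2-\epsilon)\sqrt{M\ln M}$$

neighbors in $\Gamma(B)$. Fix $\epsilon\in(0,1)$ and condition on the pairs touching $B$. Choose a set $U$ of $\lceil M^{1-\epsilon/8}\rceil$ ordinary sites in $\Gamma(B)$.

Their degrees into $\Gamma(B)\setminus U$ are independent. By (2), each exceeds its mean by $\frac12(\sqrt2-\epsilon/2)\sqrt{M\ln M}$ with probability at least $M^{-1+\epsilon/2-o(1)}$. So one of them does, except with probability $\exp(-M^{\epsilon/4})$. By (1), every site of $U$ has at least $|U|/2-\sqrt M$ neighbors in $U$, except with probability $M\exp(-M^{\epsilon/8})$.

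A union bound over $B$ shows that whp all these frontiers contain a high site. This remains true if $\epsilon\to0$ slowly enough, as we now assume. It therefore suffices to bound the probabilities of high picks made from regular sets.

*Step 2: the cost of one pick.* The event that some hidden site is high is increasing. A hidden site of $\Gamma(B)$ has $k-1$ certain neighbors there and $M-k$ random pairs. Lemma 1 and (1) bound the conditional probability of a high hidden pick by

$$k\exp\Big(-\tfrac12\big((\sqrt2-\epsilon)\sqrt{\ln M}-k/\sqrt M\big)_+^2\Big).$$

Let $d^*$ be the least integer with $x2^{d^*/2}\ge\sqrt2-1$. For $d<d^*$, (3) and (5) bound this expression by

$$N^{-\varphi(2^{d/2}x)/2+o(1)}\quad\text{if }w\le\sqrt L,\qquad N^{-1/4+o(1)}\quad\text{if }w>\sqrt L. \tag{6}$$

In the second case we used $k/\sqrt M=o(1)$, which makes the expression at most $kM^{-1+o(1)}$.

Next fix a set $Z\subseteq\Gamma(B)\cap H$ of $z=\lceil0.8L\rceil$ sites. The event that some ordinary site is both high and linked to all of $Z$ is also increasing. The conditional probability of such a pick is therefore at most

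$$M2^{-z}\exp\Big(-\tfrac12\big((\sqrt2-\epsilon)\sqrt{\ln M}-z/\sqrt M\big)^2\Big)=2^{-z}N^{o(1)}. \tag{7}$$

Bounds (6) and (7) hold conditionally on the whole history of a run, so they multiply along the run.

*Step 3: whp no run has $n$ hidden sites among its first $T$.* Put

$$\gamma=\min\big(\tfrac14,\ \tfrac12\varphi(2^{(d^*-1)/2}x)\big)>0,\qquad n=i+\lceil(i+1)/\gamma\rceil.$$

Since $\Phi_i(x)>0$, we have $d^*>i$, so every run starts below level $d^*$. Follow a run until it holds $n$ hidden sites. There are at most $L^n=N^{o(1)}$ choices for the times of its hidden picks.

Suppose first that all these picks are made from levels below $d^*$. By (6) this has probability at most $N^{-\gamma(n-i)+o(1)}\le N^{-i-1+o(1)}$. Summing over at most $N^i$ starts gives $o(1)$.

Otherwise the run climbs to $d^*$ from its starting level $d_0=i-2w_0$, where $w_0$ counts the ordinary sites of the start. It then makes a hidden pick at each level $d_0,\dots,d^*-1$. At those times $w=h-d\le n+i$, so the first bound in (6) applies. The probability is at most $N^{-\Phi_{d_0}(x)/2+o(1)}$, and there are at most $N^{(i+w_0)/2+o(1)}$ such starts.

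It remains to check that $\Phi_{d_0}(x)>i+w_0$. We have

$$\Phi_1(2^{(i-1)/2}c_i)=\Phi_i(c_i)=i\ge\Phi_1(c_1),$$

so $2^{(i-1)/2}x<c_1<0.13$. Hence $\varphi(2^{d/2}x)\ge\varphi(0.13)>1/2$ for every $d<i$. It follows that $\Phi_{d_0}(x)\ge\Phi_i(x)+w_0>i+w_0$.

*Step 4: the stopping size is never reached.* Let $k_0=\lceil R(N)\rceil+2$. The expected number of $k_0$-cliques with exactly $h$ hidden sites is at most

$$\binom N{k_0}2^{-\binom{k_0}2}\left(\frac{Kk_0\,2^{h/2}}{N-k_0}\right)^h.$$

The prefactor is at most $(eN2^{-(k_0-1)/2}/k_0)^{k_0}=o(1)$. For $h\le0.9L$ the bracket is at most $N^{-0.05+o(1)}$. So whp every $k_0$-clique has more than $0.9L$ hidden sites.

By Step 3, a run that reaches $k_0$ sites must then keep some set $Z$ of $z$ hidden sites in its frontier until it has $T$ sites. It makes at least $T-i-n$ ordinary picks in that period, each linked to all of $Z$. Sum (7) over the start, the set $Z$ and the times of these picks. The total is at most

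$$N^iK^z2^T\big(2^{-z}N^{o(1)}\big)^{T-i-n}\le2^{(0.4-0.6+o(1))L^2}\to0.\qquad∎$$

#### Proof of (b)

Write $\Delta_v(U)=\sum_{u\in U}A_{uv}$. Ranking the sites of a frontier by degree is the same as ranking them by $\Delta_v(\Gamma(B))$. Choose $n>i$ so that $x^22^r\ge72(r+2)$ for all $r\ge n$.

*Step 1: whp a run holding $n$ hidden sites and no others ends on $H$.* Let $B\subseteq H$ be regular, with $n\le r=|B|\le L$. For a hidden site, $\Delta_v(\Gamma(B))$ equals $K-r-1$ plus a sum of fair signs. For an ordinary site it is a sum of fair signs alone.

Each sum has at most $2N2^{-r}+2K$ terms. By (1), it is below $K/3$ in absolute value except with probability $2N^{-r-2}$. A union bound over $B$ and $v$ shows that whp all picks from such sets are hidden.

For $r>L$ the frontier has at most $2L^4$ ordinary sites, by (3). Whp no ordinary site has more than $0.6K$ hidden neighbors. An ordinary site of the frontier then has degree at most $2L^4+0.6K-r$, while a hidden one has degree at least $K-r-1$. So the picks stay hidden until $B=H$, when the frontier is empty.

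*Step 2: many hidden tuples have high degrees.* For $i\le r<n$ put

$$M_r=N2^{-r},\qquad y_r=\max(\sqrt2-2^{r/2}x,\,1)+\epsilon.$$

Since $\Phi_i(x)<i$, we can fix $\epsilon>0$ so small that every $y_r<\sqrt2$ and

$$e_r=\tfrac12\Big(i-\sum_{j=i}^{r-1}(y_j^2-1)\Big)>0\qquad(i\le r\le n).$$

Take disjoint blocks $H_1,\dots,H_n\subseteq H$ of size $\lfloor K/n\rfloor$. A tuple $\tau\in H_1\times\dots\times H_r$ divides $O$ into $2^r$ *cells*, according to the pattern of links to $\tau$. Its *top cell* $F_\tau$ is the one linked to all of $\tau$. Whp the cells of every set of $j\le2n$ hidden sites have size $(1+o(1))N2^{-j}$.

Say that $v\in H_{r+1}$ *lifts* $\tau$ if

$$y_r\sqrt{M_r\ln N}\le\Delta_v(F_\tau)\le\tfrac43y_r\sqrt{M_r\ln N}$$

and $\Delta_v\le0$ on each of the other cells. Let $\mathcal T_i=H_1\times\dots\times H_i$. Let $\mathcal T_{r+1}$ consist of the tuples $(\tau,v)$ in which $\tau\in\mathcal T_r$ and $v$ lifts $\tau$. We claim that whp $|\mathcal T_r|=N^{e_r+o(1)}$.

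The claim holds for $r=i$. For the inductive step, condition on the pairs touching $H_1,\dots,H_r$, with their cells of the stated sizes, and write $y=y_r$. The sites of $H_{r+1}$ have independent links to $O$. By (2), each lifts a given tuple with probability $N^{-y^2/2+o(1)}$.

Consider two distinct tuples with top cells $F$ and $F'$. If they differ in at least two places, then $|F\cap F'|\le(1+o(1))M_r/4$. Applying (1) to $\Delta_v(F)+\Delta_v(F')$ shows that $v$ lifts both with probability at most $N^{-4y^2/5+o(1)}$.

If they differ in one place, let $P$ be the top cell of their common part. Then $P\setminus F$ is a cell of the first tuple and $P\setminus F'$ is a cell of the second. A site that lifts both must satisfy

$$\tfrac32\big(\Delta_v(F)+\Delta_v(F')\big)-\tfrac12\big(\Delta_v(P\setminus F)+\Delta_v(P\setminus F')\big)\ge3y\sqrt{M_r\ln N}.$$

The left side has weights $3,1,1,-1$ on four disjoint sets of $(1+o(1))M_r/2$ sites each. By (1) the probability is at most $N^{-3y^2/4+o(1)}$.

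The second bound thus covers both cases, and

$$\frac{\operatorname{Var}|\mathcal T_{r+1}|}{(\mathbb E|\mathcal T_{r+1}|)^2}\le\frac1{\mathbb E|\mathcal T_{r+1}|}+N^{-1/2+y^2/4+o(1)}.$$

The mean is $N^{e_{r+1}+o(1)}$ and $y^2<2$, so this tends to zero. Chebyshev's inequality proves the claim.

*Step 3: some run follows one of these tuples.* Fix $\tau=(v_1,\dots,v_n)$ and condition on the pairs touching it. Suppose that $\tau\in\mathcal T_n$ and that its own cells have the stated sizes. For $i\le r<n$, the site $v_{r+1}$ has three kinds of rival in $\Gamma(v_1,\dots,v_r)$. Let $F$ be the ordinary part of this frontier.

- A later site $v_j$ of the tuple has $\Delta_{v_j}(F)\le\frac43y_{j-1}\sqrt{M_{j-1}\ln N}<y_r\sqrt{M_r\ln N}$. Here we used $y_{j-1}\le y_r$ and $M_{j-1}\le M_r/2$. So it loses.
- Some other hidden site ties or wins with probability at most $KN^{-y_r^2/2+o(1)}\le N^{-\epsilon+o(1)}$, by (1).
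- An ordinary site can tie or win only if its $(1+o(1))M_r$ fair signs sum to at least $K+y_r\sqrt{M_r\ln N}-O(1)$. This is at least $(\sqrt2+\epsilon-o(1))\sqrt{M_r\ln N}$. By (1), some ordinary site does so with probability at most $N^{-\epsilon+o(1)}$.

The expected number of tuples in $\mathcal T_n$ whose own cells have the stated sizes is at most $N^{e_n+o(1)}$. By Markov's inequality, whp at most $N^{e_n-\epsilon/2}$ of them ever meet a rival that ties or wins. By Step 2 some tuple meets none. The run started from its first $i$ sites picks the others in order, and Step 1 completes the proof. ∎

### 2.2 Stopping earlier by counting cliques

Degrees test a frontier one site at a time. Counting $q$-cliques in the frontier is more sensitive, and we will see that it replaces $q/2$ seeds. The count is too costly to perform for each guess separately. One matrix product, however, performs it for a whole grid of guesses.

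**Theorem 2.** *Fix $0<\beta<1/2$ and $\eta>0$, and let $K=\lceil N^\beta\rceil$. A randomized algorithm recovers $H$ whp in time $N^{(f(\beta)+\eta)\log_2N}$, where*

$$f(\beta)=\begin{cases}\frac12-\beta-\frac{\beta^2}{224},&\beta\le\frac7{15},\\[1ex] \frac{15}{16}\left(\frac12-\beta\right)+\left(\frac12-\beta\right)^2,&\beta\ge\frac7{15}.\end{cases}$$

*In particular, $f(\beta)<\frac12-\beta$ throughout.*

Indexing matrices by small cliques is due to Nešetřil and Poljak [15]. Valiant [16] used matrix products to search over pairs of half-solutions, and Kunisky and Mao [14] used them to batch seeds. The cleanup below is a standard completion step [12, 13]. The new point is to index the *inner* dimension by cliques of logarithmic size, so that the links among the test sites do the work of seeds.

We use one external result, from the recent preprints [17, 18], which extend [19]. For $k\ge1/2$, an $n\times n^k$ matrix and an $n^k\times n$ matrix can be multiplied in $n^{1+k+1/(4k)+o(1)}$ arithmetic operations over $\mathbb C$. At $k=4/7$ the exponent is $225/112$. For any fixed slack in the exponent, one fixed recursive scheme suffices, and its coefficients can be taken in a number field. On matrices with entries $0,\pm1$, its numbers then have $O(\log n)$ bits.

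**Cleanup.** Given a set $D$ of $\lceil2L\rceil$ sites, form $D\cup\Gamma(D)$ and keep the sites with at least $0.9K$ neighbors in this set. Accept the result if it is a clique of $K$ sites.

The following three facts hold whp.

- No ordinary site has more than $0.6K$ hidden neighbors.
- No clique has $3L$ ordinary sites.
- No $\lceil2L\rceil$ hidden sites have $\lceil2L\rceil$ common ordinary neighbors. The expected number of such configurations is at most $(K/N)^{\lceil 2L\rceil}$.

The first two facts show that $H$ is the only $K$-clique. The first and third show that the cleanup returns $H$ for every $D\subseteq H$.

**The algorithm.** Set $m=\min(1,15\beta/7)$ and $t=m-2\beta$, and put

$$b=\big\lceil(1-m)L+\sqrt L\big\rceil,\qquad a=\lceil7tL/15\rceil,\qquad q=\lceil2tL/15\rceil.$$

We guess $s=b+2a$ seeds. These choices give

$$N/K^2\le2^{\,s+q/2-\sqrt L}. \tag{8}$$

Choose at random disjoint blocks of sites: $s$ *pools* of size $\lceil L^2N/K\rceil$, and *test blocks* $W_0,\dots,W_q$ of size $\lfloor N/(2L)\rfloor$. A *transversal clique* of several blocks is a clique with one site in each.

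1. List the transversal cliques $B$ of the first $b$ pools.
2. For each $B$, make three lists of transversal cliques inside $\Gamma(B)$. The list $\mathcal X$ uses the next $a$ pools, $\mathcal X'$ uses the last $a$ pools, and $\mathcal Z$ uses $W_1,\dots,W_q$.
3. For each $v\in W_0$, compute by one matrix product all the scores
$$Y_v(X,X')=\sum_{Q\in\mathcal Z}\Big(\mathbf 1[Q\subseteq\Gamma(X)]\prod_{u\in Q}A_{uv}\Big)\,\mathbf 1[Q\subseteq\Gamma(X')],\qquad X\in\mathcal X,\ X'\in\mathcal X'.$$
4. For each pair $(X,X')$, give the $\lceil2L\rceil$ sites with the highest scores to the cleanup. Stop at the first acceptance.

Lists are built one block at a time, and each has a size cap. Put

$$\sigma=\tfrac12(1-m)(1+t),\qquad\nu=\tfrac{7t}{30}\big(m+\tfrac{8t}{15}\big).$$

The cap is $2^{\kappa L^2+L^{7/4}}$, with $\kappa=\sigma$ in step 1, $\kappa=\nu$ for $\mathcal X$ and $\mathcal X'$, and $\kappa=4\nu/7$ for $\mathcal Z$. If a partial list exceeds its cap, we abandon the search in step 1, or the current $B$ in step 2.

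#### Proof of Theorem 2

*Running time.* For each $B$, the matrix products dominate up to a factor polynomial in $N$. The coefficient of $L^2$ in the logarithm of the total time is therefore, up to an arbitrarily small slack,

$$\sigma+\frac{225}{112}\,\nu=\Big(\frac12-\beta-\frac{mt}2\Big)+\Big(\frac{15mt}{32}+\frac{t^2}4\Big)=\frac12-\beta-\frac{mt}{32}+\frac{t^2}4 .$$

For $\beta\le7/15$ we have $m=15\beta/7$ and $t=\beta/7$. Otherwise $m=1$ and $t=1-2\beta$. In both cases the expression equals $f(\beta)$.

For correctness, note that whp every pool has between $1$ and $2L^2$ hidden sites, and each $W_l$ has $k_l\ge K/L^2$ hidden sites. Condition on such blocks. Fix one hidden site in each pool, and call the resulting set $S=B\cup X\cup X'$. We only need to show that this guess is reached and succeeds.

*The guess is reached.* Consider $r$ blocks, each with at most $p$ sites, of which at most $k$ are hidden. Fix $b'$ hidden sites outside them. The expected number of transversal cliques in the frontier of those sites is at most

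$$\sum_{h=0}^r\binom rh k^h(p2^{-b'})^{r-h}2^{-\binom r2+\binom h2}\le(2p\,2^{-b'})^r2^{-\binom r2}, \tag{9}$$

provided that $k2^{b'+r/2}\le p$.

Use $(p,k)=(\lceil L^2N/K\rceil,2L^2)$ for pools and $(p,k)=(N,K)$ for test blocks, with $b'=0$ in step 1 and $b'=b$ in step 2. The proviso holds because $p/k\ge N^{1-\beta-o(1)}$ and $b'+r/2\le(1-2\beta)L+O(\sqrt L)$. In each case the right side of (9) increases with $r$ over the range used. At the final $r$, its logarithm is $\kappa L^2+O(L^{3/2})$, where $\kappa$ equals

$$(1-m)(1-\beta)-\tfrac12(1-m)^2=\sigma\quad\text{in step 1},$$

$$\tfrac{7t}{15}(m-\beta)-\tfrac12\big(\tfrac{7t}{15}\big)^2=\nu\quad\text{for }\mathcal X,\mathcal X',$$

$$\tfrac{2t}{15}m-\tfrac12\big(\tfrac{2t}{15}\big)^2\le\tfrac47\nu\quad\text{for }\mathcal Z.$$

By Markov's inequality, whp no cap is exceeded in step 1 or for our $B$.

*The guess succeeds.* The score $Y_v$ of this guess sums over the transversal cliques $Q$ of $W_1,\dots,W_q$ inside $\Gamma(S)$. Group them by their ordinary part $U=Q\cap O$, and let $g(U)$ count the cliques with a given $U$. Then

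$$\mu:=g(\varnothing)=k_1\cdots k_q.$$

Suppose that $U$ has one site in each of $j$ blocks, and let $\pi_U$ be the product of the $k_l$ over the other $q-j$ blocks. For a clique to be counted, $U$ must be a clique linked to $S$, and its $q-j$ hidden sites must be linked to $U$. Hence

$$g(U)\le\pi_U,\qquad\mathbb E\,g(U)=\pi_U\,2^{-sj-\binom j2-j(q-j)},\qquad \Big(\frac K{L^2}\Big)^{q-j}\le\pi_U\le\mu\Big(\frac{L^2}K\Big)^j.$$

There are at most $(qN)^j$ such sets $U$. Using (8), for large $N$ we get

$$\rho_j:=\frac1{\mu^2}\sum_{|U|=j}\pi_U\,\mathbb E\,g(U)\le\Big(\sqrt2\,qL^4\,2^{-\sqrt L-(q-j)/2}\Big)^j\le2^{-j(\sqrt L+q-j)/2}. \tag{10}$$

The numbers $g(U)$ do not depend on any pair touching $W_0$. Products of fair signs over distinct sets are orthogonal.

If $v\in W_0$ is hidden, then $Y_v=\sum_Ug(U)\prod_{u\in U}A_{uv}$. Orthogonality and (10) give

$$\frac{\mathbb E(Y_v-\mu)^2}{\mu^2}=\frac1{\mu^2}\sum_{U\ne\varnothing}\mathbb E\,g(U)^2\le\sum_{j=1}^q\rho_j\le q\,2^{-q/2}\to0.$$

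By Chebyshev's and Markov's inequalities, whp at least half the hidden sites of $W_0$ score above $\mu/2$. That is more than $\lceil2L\rceil$ sites.

If $v$ is ordinary, all $q$ signs in each term are fair. So $\mathbb EY_v^2=\sum_U\mathbb E\,g(U)$. Since $K/L^2\ge2^{\sqrt L/2}$, (10) gives

$$\frac{\mathbb EY_v^2}{\mu^2}\le\sum_{j=0}^q\rho_j\,2^{-(q-j)\sqrt L/2}\le(q+1)2^{-q\sqrt L/2}.$$

This is smaller than any power of $1/N$, because $q$ is proportional to $L$. So whp no ordinary site scores as much as $\mu/2$.

The $\lceil2L\rceil$ highest scores therefore belong to hidden sites, and the cleanup returns $H$. Any earlier acceptance also returns $H$, since it is the only $K$-clique. ∎

The strict improvement on (4) does not depend on the recent multiplication bounds. Coppersmith [20] showed that the product costs $n^{2+o(1)}$ for some fixed $k\in(0,1)$. Choose $m\le1$ so that $0<t=m-2\beta<km/8$. Take $a=\lceil\bar aL\rceil$ and $q=\lceil k\bar aL/2\rceil$, where $\bar a=4t/(8+k)$. The same proof applies with $\nu=\bar a(m+t-\bar a)/2$, and with $k\nu$ in the cap for $\mathcal Z$. It gives exponent $\sigma+2\nu<\sigma+mt/2=\frac12-\beta$.

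## 3 Conclusions

Theorem 1 locates the edge of greedy search with early stopping. It lies a factor of order $\sqrt{\ln N}$ above the AMP threshold, and its small constant suggests why experiments show the opposite order. At $N=10^4$, $c_1\sqrt{\ln N}=0.38$, close to the value $0.4$ reported in [8]. This expression passes $1/\sqrt e$ only near $N=10^{10}$. These evaluations are indicative only, since the theorem is asymptotic. For $SM^2$ the formula at $N=10^4$ falls below the natural clique size, so finite-size corrections must dominate there.

Theorem 2 shows that stopping early does give a lasting advantage when the evidence is a count of smaller cliques. The exponent of seeded search is not optimal at any hidden size $N^\beta$ with $0<\beta<1/2$. The saving is superpolynomial in $N$, but it is at most one sixteenth of the exponent, and the matrix algorithms behind it are not practical.

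The challenges of Karp and Jerrum remain open. Our gain vanishes as $\beta\to0$, so it does not help with naturally occurring cliques. One source of loss is visible in the term $t^2/4$: the matrix product scores every pair $(X,X')$, although few of these pairs form a clique. Computing only the useful entries would lower the exponent further.

## Data availability statement

No data were generated and no simulations were run. The experimental values quoted are from [8].

## References

1. B. Bollobás and P. Erdős. Cliques in random graphs. *Math. Proc. Camb. Phil. Soc.* 80, 419–427 (1976).
2. G. Grimmett and C. McDiarmid. On colouring random graphs. *Math. Proc. Camb. Phil. Soc.* 77, 313–324 (1975).
3. R. Karp. The probabilistic analysis of some combinatorial search algorithms. In *Algorithms and Complexity*, 1–19 (Academic Press, 1976).
4. M. Krivelevich and B. Sudakov. Coloring random graphs. *Inf. Process. Lett.* 67, 71–74 (1998).
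5. T. Le, A. Pavan, X. Pérez-Giménez and N. V. Vinodchandran. Cliques, quasi-cliques, and bicliques in random graphs: sampling and algorithms. arXiv:2611.28307 (2026).
6. M. Jerrum. Large cliques elude the Metropolis process. *Random Struct. Algorithms* 3, 347–359 (1992).
7. L. Kučera. Expected complexity of graph partitioning problems. *Discrete Appl. Math.* 57, 193–212 (1995).
8. R. Marino and S. Kirkpatrick. Hard optimization problems have soft edges. arXiv:2209.04824 (2022).
9. M. Brockington and J. Culberson. Camouflaging independent sets in quasi-random graphs. In *Cliques, Coloring, and Satisfiability*, DIMACS Series 26, 75–88 (1996).
10. Y. Deshpande and A. Montanari. Finding hidden cliques of size $\sqrt{N/e}$ in nearly linear time. *Found. Comput. Math.* 15, 1069–1128 (2015).
11. T. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Camb. Phil. Soc.* 56, 13–20 (1960).
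12. N. Alon, M. Krivelevich and B. Sudakov. Finding a large hidden clique in a random graph. *Random Struct. Algorithms* 13, 457–466 (1998).
13. Y. Dekel, O. Gurel-Gurevich and Y. Peres. Finding hidden cliques in linear time with high probability. *Combin. Probab. Comput.* 23, 29–49 (2014).
14. D. Kunisky and S. Mao. Improved polynomial-time algorithms for detecting and recovering planted $\Theta(\sqrt n)$-cliques. arXiv:2609.24780 (2026).
15. J. Nešetřil and S. Poljak. On the complexity of the subgraph problem. *Comment. Math. Univ. Carolin.* 26, 415–419 (1985).
16. G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM* 62, article 13 (2015).
17. P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, Corollary 1.2 (2026).
18. A. Amanov, M. van den Berg and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054 (2026).
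19. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math (2026).
20. D. Coppersmith. Rapid multiplication of rectangular matrices. *SIAM J. Comput.* 11, 467–471 (1982).
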